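\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bsl}{\backslash}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Cb}{\mathrm{C}_b}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\vm}{\boldsymbol{m}}
\newcommand{\vn}{\boldsymbol{n}}
\newcommand{\vr}{\boldsymbol{r}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vo}{\boldsymbol{0}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Fix}{Fix}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
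\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Primitive rational points on expanding horospheres]
{A short proof of effective joint equidistribution for primitive rational points on expanding horospheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of El-Baz, Huang and Lee on the rate at which primitive rational points on expanding horospheres equidistribute. The one deep input is Weil's bound for Kloosterman sums. The theorem of Clozel, Oh and Ullmo, on which the earlier proofs depend, is replaced by a commutator identity and Bessel's inequality. The coset counting of the original proof, and Rogers' formula in the later proof of El-Baz, Lee and Str\"ombergsson, are replaced by an average over all residue classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

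An equidistribution theorem obtained from measure rigidity usually needs a second proof before it acquires an error term, and that proof often draws on substantial machinery of its own. Rational points of fixed denominator on an expanding horosphere are an example. Marklof \cite{Mar} proved that they equidistribute on average over the denominator, and Li \cite{Li} supplied a rate. Einsiedler, Mozes, Shah and Shapira \cite{EMSS} removed the average by means of Ratner's theorem. Rates for a single denominator were then found by Lee and Marklof \cite{LM} for two-dimensional horospheres, by El-Baz, Huang and Lee \cite{EHL} in higher dimensions, and by El-Baz, Lee and Str\"ombergsson \cite{ELS} in the full setting of \cite{EMSS}. The last two papers rest on the work of Clozel, Oh and Ullmo \cite{COU} on Hecke operators, and through it on Oh's bounds for matrix coefficients of $p$-adic groups \cite{Oh}. Our aim is to prove the main theorem of \cite{EHL} in a few pages and without that theory.

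Vectors are rows throughout. Let $\Gamma=\SL_{d+1}(\Z)$ and $\T=\R/\Z$. For $A\in\SL_d(\R)$, $\vx,\vy\in\R^d$ and an integer $q\ge1$, put
\[
h(A,\vy)=\begin{pmatrix}A&{}^{\mathrm t}\vy\\ \vo&1\end{pmatrix},\qquad
n_+(\vx)=\begin{pmatrix}I_d&{}^{\mathrm t}\vo\\ \vx&1\end{pmatrix},\qquad
D(q)=\diag(q^{1/d},\dots,q^{1/d},q^{-1}),
\]
and
\[
\cR_q=\{\vr\in(\Z/q\Z)^d:\gcd(\vr,q)=1\}.
\]
The matrices $h(A,\vy)$ form a group $H$, and $\mu_H$ denotes the $H$-invariant probability measure on $\Gamma\bsl\Gamma H$. Fix a basis of the Lie algebra of $H\times\R^d$, made of a basis of $\mathfrak{sl}_d(\R)$ and the coordinate vectors of the two copies of $\R^d$, and view its elements as left-invariant vector fields. The norm $\|f\|_{\Cb^k}$ is the sum of $\|\mathcal Df\|_\infty$ over the monomials $\mathcal D$ of degree at most $k$ in this basis, and $\Cb^k$ is the space of $\mathrm C^k$ functions for which it is finite. We write $\tau(q)$ for the number of divisors of $q$.

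\begin{theorem}\label{thm:main}
Let $d\ge3$. There is a constant $c_d$ such that, for all $f\in\Cb^{d^2}(\Gamma\bsl\Gamma H\times\T^d)$ and all $q\ge1$,
\[
\left|\frac1{\#\cR_q}\sum_{\vr\in\cR_q}f\bigl(\Gamma n_+(\vr/q)D(q),\vr/q\bigr)
-\int_{\Gamma\bsl\Gamma H\times\T^d}f\,d\mu_H\,d\vx\right|
\le c_d\,\|f\|_{\Cb^{d^2}}\,\tau(q)^3q^{-1/2}.
\]
\end{theorem}

\begin{remark}
In \cite[Theorem 1.1]{EHL} the same difference is bounded by
\[
O_{d,k,\varepsilon}\Bigl(\|f\|_{\Cb^k}\,q^{-\frac12+\frac{d^2(2k-2d+1)}{2k^2}+\varepsilon}\Bigr)
\]
for $d\ge3$, $\varepsilon>0$ and $k\ge2d^2-d+1$. For such $k$ we have $k\ge d^2$ and $2k-2d+1>0$. Since $\tau(q)^3\ll_\varepsilon q^\varepsilon$, Theorem~\ref{thm:main} contains that result in full.
\end{remark}

\begin{remark}
The rate $q^{-1/2+\varepsilon}$ is not new. It is obtained, with fewer derivatives and as part of a more general statement, in \cite[Theorem 1.2]{ELS}. The contribution of the present paper is the proof.
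\end{remark}

The equidistribution of these points has applications to Frobenius numbers \cite{Mar} and to diameters of random circulant graphs \cite{MS}. For the passage from a bound such as ours to a rate in the second problem, see \cite[Section 5]{EHL}.

Beyond textbook algebra and analysis, we quote a single result. Write $e(t)=e^{2\pi\mathrm it}$, and let $\bar u$ be the inverse of $u$ modulo $q$. Weil's bound \cite[Corollary 11.12]{IK} says that, for all integers $j,l$ and $q\ge1$,
\begin{equation}\label{e:weil}
S(j,l;q):=\sum_{u\in(\Z/q\Z)^\times}e\Bigl(\frac{j\bar u+lu}q\Bigr)
\quad\text{satisfies}\quad
|S(j,l;q)|\le\tau(q)\gcd(j,l,q)^{1/2}q^{1/2}.
\end{equation}

We keep the outline of \cite{LM,EHL,ELS}: a Fourier expansion in the manner of Str\"ombergsson \cite{Str} yields an average over Hecke points and a remainder made of Kloosterman sums. The savings are the following.
\begin{itemize}
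\item In Sections~\ref{sec:points} and~\ref{sec:fourier}, a point of $\Gamma\bsl\Gamma H$ is a lattice with a character, and Fourier coefficients are indexed by the vectors of that lattice. No parametrisation of $\cR_q$ by cosets and no index formula is needed.
\item In Section~\ref{ss:main} we prove the required case of \cite{COU} directly. We grade a Hilbert space by $\Z$ in such a way that the Hecke matrix shifts the grading, while functions on the space of lattices concentrate near degree zero. The idea is adapted from the argument of Howe and Tan for real groups \cite[Chapter V]{HT}; compare \cite{Oh}. In our version it needs neither $p$-adic groups nor spectral theory.
\item In Section~\ref{ss:error} we bound the remainder by dropping the condition $\gcd(\vr,q)=1$ and summing over $\vr$ first. This device is familiar from proofs of the Minkowski--Hlawka theorem, such as \cite{Rog}. It takes the place of the two truncations and three error estimates in \cite{EHL}. It also replaces the argument of \cite{ELS}, where a majorant of the remainder is interpreted as a Hecke average and handled with Rogers' integration formula.
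\end{itemize}
From now on $d\ge3$, and implied constants depend only on $d$ and the chosen basis.

\section{Primitive rational points as lattices with a character}\label{sec:points}

Let $G=\SL_d(\R)$, $\Lambda=\SL_d(\Z)$ and $X=\Lambda\bsl G$, and let $\mu$ be the invariant probability measure on $X$. We identify $\Lambda A\in X$ with the unimodular lattice $\Z^dA$, and likewise $\Gamma g$ with $\Z^{d+1}g$. For $L\in X$ and $\chi$ in the torus $\widehat L$ of unitary characters of $L$, set
\[
[L,\chi]=\{(\vv,t)\in L\times\R: e(t)=\chi(\vv)\}.
\]
Since $(\vm,j)h(A,\vy)=(\vm A,\vm\cdot\vy+j)$, we have
\[
\Z^{d+1}h(A,\vy)=[\Z^dA,\chi],\qquad\text{where }\chi(\vm A)=e(\vm\cdot\vy).
\]
Thus $\Gamma\bsl\Gamma H$ is the set of all $[L,\chi]$. Haar measure on $H$ is $dA\,d\vy$, so $d\mu_H=d\chi\,d\mu(L)$, where $d\chi$ is the Haar probability measure on $\widehat L$.

If $\vr\in\cR_q$, then $\vr/q$ has order exactly $q$ in $\T^d$. Hence the union
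\begin{equation}\label{e:Lr}
L_{\vr}=\bigcup_{j\bmod q}q^{1/d}\bigl(\Z^d+j\vr/q\bigr)
\end{equation}
is disjoint and is a unimodular lattice. Let $j_{\vr}(\vv)\in\Z/q\Z$ be the index of the coset containing $\vv\in L_{\vr}$, and define $\chi_{\vr}\in\widehat{L_{\vr}}$ by $\chi_{\vr}(\vv)=e(j_{\vr}(\vv)/q)$.

\begin{lemma}\label{lem:points}
For $\vr\in\cR_q$ and $u\in(\Z/q\Z)^\times$ we have
\[
\Gamma n_+(\vr/q)D(q)=[L_{\vr},\chi_{\vr}],\qquad L_{u\vr}=L_{\vr},\qquad j_{u\vr}=\bar u\,j_{\vr}.
\]
\end{lemma}

\begin{proof}
Lift $\vr$ to $\Z^d$. The matrix $n_+(\vr/q)D(q)$ sends $(\vm,j)\in\Z^{d+1}$ to $(q^{1/d}(\vm+j\vr/q),j/q)$. These vectors form a subgroup of $[L_{\vr},\chi_{\vr}]$ which projects onto $L_{\vr}$ and contains $(\vo,1)$, the image of $(-\vr,q)$. So they form all of $[L_{\vr},\chi_{\vr}]$. The other two identities follow from $j\vr\equiv(\bar uj)(u\vr)\pmod q$.
\end{proof}

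\section{Fourier analysis on the fibres}\label{sec:fourier}

Let $f$ be a continuous function on $\Gamma\bsl\Gamma H\times\T^d$. The fibre of this space over $L\in X$ is the torus $\widehat L\times\T^d$, whose dual group is $L\times\Z^d$. For $(\vv,\vn)\in L\times\Z^d$, put
\[
\widehat f(L;\vv,\vn)=\int_{\widehat L\times\T^d}f([L,\chi],\vx)\,\overline{\chi(\vv)}\,e(-\vn\cdot\vx)\,d\chi\,d\vx.
\]
We write $|\cdot|$ for the maximum norm on $\R^d$ and use the weight $w(\vv)=(1+|\vv|)^{-d-1}$.

\begin{lemma}\label{lem:fourier}
If $f\in\Cb^{2d+2}$, then, uniformly in $L$,
\begin{equation}\label{e:decay}
|\widehat f(L;\vv,\vn)|\ll\|f\|_{\Cb^{2d+2}}\,w(\vv)\,w(\vn),
\end{equation}
and $f$ has the absolutely convergent expansion
\begin{equation}\label{e:expansion}
f([L,\chi],\vx)=\sum_{\vv\in L}\sum_{\vn\in\Z^d}\widehat f(L;\vv,\vn)\,\chi(\vv)\,e(\vn\cdot\vx).
\end{equation}
\end{lemma}

\begin{proof}
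Let $\ve_i$ be the $i$th coordinate vector. Right translation by $h(I_d,t\ve_i)$ keeps $L$ and multiplies $\chi$ by the character $\vv\mapsto e(tv_i)$. The corresponding derivative therefore multiplies $\widehat f(L;\vv,\vn)$ by $2\pi\mathrm iv_i$. Similarly, $\partial/\partial x_i$ multiplies it by $2\pi\mathrm in_i$. Hence
\[
\max(1,|\vv|,|\vn|)^{2d+2}\,|\widehat f(L;\vv,\vn)|\le\|f\|_{\Cb^{2d+2}},
\]
which gives \eqref{e:decay}. As $w$ is summable over any lattice, \eqref{e:expansion} follows by Fourier inversion.
\end{proof}

\begin{lemma}\label{lem:sum}
For every $s>0$ we have $\sum_{\vo\ne\vv\in s\Z^d}w(\vv)\ll s^{-d}$.
\end{lemma}

\begin{proof}
If $\vx$ lies in the cube of side $s$ centred at a non-zero $\vv\in s\Z^d$, then $|\vx|\le2|\vv|$ and so $w(\vv)\le w(\vx/2)$. The sum is thus at most $s^{-d}\int_{\R^d}w(\vx/2)\,d\vx$.
\end{proof}

\section{Proof of the main theorem}

We treat the constant term of \eqref{e:expansion} in one proposition and all the other terms in a second. The norms $\|\cdot\|_{\Cb^k}$ on $X$ are formed with the chosen basis of $\mathfrak{sl}_d(\R)$.

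\begin{proposition}\label{prop:main}
For $F\in\Cb^{d^2}(X)$,
\[
\left|\frac1{\#\cR_q}\sum_{\vr\in\cR_q}F(L_{\vr})-\int_XF\,d\mu\right|\ll\|F\|_{\Cb^{d^2}}\,\tau(q)^2q^{-1/2}.
\]
\end{proposition}

\begin{proposition}\label{prop:error}
For $f\in\Cb^{2d+2}(\Gamma\bsl\Gamma H\times\T^d)$, the quantity
\[
\cE=\frac1{\#\cR_q}\sum_{\vr\in\cR_q}\Bigl(f([L_{\vr},\chi_{\vr}],\vr/q)-\widehat f(L_{\vr};\vo,\vo)\Bigr)
\]
satisfies $|\cE|\ll\|f\|_{\Cb^{2d+2}}\,\tau(q)^3q^{-1/2}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F(L)=\widehat f(L;\vo,\vo)$, so that
\[
F(\Z^dA)=\int_{\T^d\times\T^d}f(\Gamma h(A,\vy),\vx)\,d\vy\,d\vx
\qquad\text{and}\qquad
\int_XF\,d\mu=\int f\,d\mu_H\,d\vx.
\]
Since $h(Ag,\vy)=h(A,\vy)h(g,\vo)$, differentiation under the integral gives $\|F\|_{\Cb^{d^2}}\le\|f\|_{\Cb^{d^2}}$. Also $2d+2\le d^2$. The theorem now follows from Lemma~\ref{lem:points} by adding the two propositions.
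\end{proof}

\subsection{The main term: Hecke points and Bessel's inequality}\label{ss:main}

For a function $F$ on $X$, let $T_qF(L)$ be the mean of $F(q^{1/d}M)$ over the lattices $M\supset L$ for which $M/L$ is cyclic of order $q$. We shall bound the Hecke operator $T_q$ on $L^2_0(X)$, where the subscript indicates functions of mean zero. As in \cite{COU}, we do so by way of matrix coefficients, one prime at a time.

Fix a prime $p$. Let $\Delta$ be the group of those elements of $G$ that are real multiples of matrices in $\GL_d(\Z[1/p])$. It contains $\Lambda$, the matrix
\[
a=p^{-1/d}\diag(p,1,\dots,1),
\]
and the groups $U_{ij}=\{x_{ij}(t):t\in\Z[1/p]\}$ for $i\ne j$, where $x_{ij}(t)$ is the elementary matrix with $t$ in position $(i,j)$. With $[x,y]=xyx^{-1}y^{-1}$, we have
\begin{equation}\label{e:comm}
[x_{ij}(s),x_{jl}(t)]=x_{il}(st)\qquad(i,j,l\text{ distinct}),
\end{equation}
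and $U_{il}$ commutes with both $U_{ij}$ and $U_{jl}$.

Let $\Lambda_n=\{\gamma\in\Lambda:\gamma\equiv I_d\bmod p^n\}$, and give $\Lambda_n\bsl G$ its invariant probability measure. Let $\cV$ be the Hilbert space completion of the increasing union of the spaces $L^2_0(\Lambda_n\bsl G)$, $n\ge0$. For $\delta\in\Delta$ and $n\ge0$, we have $\delta^{-1}\Lambda_{n'}\delta\subset\Lambda_n$ once $n'$ is large. The map $\Lambda_{n'}g\mapsto\Lambda_n\delta^{-1}g$ is then well defined, and it preserves the probability measures because it commutes with right translations. Hence
\[
(\delta F)(g)=F(\delta^{-1}g)
\]
defines a unitary action of $\Delta$ on $\cV$. Since $x_{ij}(p^n)$ acts trivially on $L^2_0(\Lambda_n\bsl G)$,
\begin{equation}\label{e:cont}
x_{ij}(p^n)F\to F\quad\text{as }n\to\infty,\qquad\text{for every }F\in\cV.
\end{equation}

Our first lemma is an instance of Mautner's phenomenon.

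\begin{lemma}\label{lem:mautner}
If $F\in\cV$ is fixed by one of the groups $U_{ij}$, then $F=0$.
\end{lemma}

\begin{proof}
Let $l\notin\{i,j\}$ and $t\in\Z[1/p]$. From $x_{il}(t)=[x_{ij}(tp^{-n}),x_{jl}(p^n)]$ and the triangle inequality we get
\[
\|x_{il}(t)F-F\|\le2\,\|x_{jl}(p^n)F-F\|,
\]
which tends to $0$ by \eqref{e:cont}. So $U_{il}$ fixes $F$. So does $U_{lj}$, because $x_{lj}(t)=[x_{li}(p^n),x_{ij}(tp^{-n})]$. As $d\ge3$, such changes of one index lead from $(i,j)$ to every pair of distinct indices. Thus the stabiliser of $F$ contains all elementary matrices over $\Z[1/p]$. In particular, it contains $\Lambda$ and is dense in $G$.

The group $\Lambda$ normalises $\Lambda_n$, so it preserves $L^2_0(\Lambda_n\bsl G)$. The projection of $F$ to this space is therefore $\Lambda$-invariant, that is, it lies in $L^2_0(X)$. Letting $n\to\infty$ gives $F\in L^2_0(X)$. Now $F$ is a locally integrable function on $G$ that is invariant under a dense group of left translations. It is therefore constant almost everywhere, and its mean is zero.
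\end{proof}

\begin{lemma}\label{lem:grading}
There is an orthogonal decomposition $\cV=\bigoplus_{m\in\Z}\cV_m$ such that $a\cV_m=\cV_{m+1}$, and such that the components $F_m$ of any $F\in L^2_0(X)$ satisfy
\[
\|F_m\|\le p^{-|m|/2}\|F\|.
\]
\end{lemma}

\begin{proof}
Write $\Fix x$ for the space of vectors in $\cV$ fixed by $x$. The spaces $\Fix x_{13}(p^i)$ increase with $i\in\Z$. Their union is dense, and their intersection is zero by Lemma~\ref{lem:mautner}. The same holds for $x_{23}$. So $\cV=\bigoplus_i\cA_i=\bigoplus_j\cB_j$, where
\[
\cA_i=\Fix x_{13}(p^i)\ominus\Fix x_{13}(p^{i-1}),\qquad
\cB_j=\Fix x_{23}(p^j)\ominus\Fix x_{23}(p^{j-1}),
\]
and $\ominus$ denotes the orthogonal complement. Any element of $\Delta$ that commutes with $U_{13}$ preserves each $\cA_i$. In particular, the projection onto $\cA_i$ commutes with $U_{23}$, and hence with the projection onto $\cB_j$. Thus $\cV$ is the orthogonal sum of the spaces $\cA_i\cap\cB_j$, and we set
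\[
\cV_m=\bigoplus_{i\in\Z}\,(\cA_i\cap\cB_{i-m}).
\]
Conjugation by $a$ sends $x_{13}(t)$ to $x_{13}(pt)$ and fixes $x_{23}(t)$. Therefore $a\cV_m=\cV_{m+1}$.

Let $m\ge1$. We claim that
\begin{equation}\label{e:orth}
x_{12}(b)\cV_m\perp\cV_m\qquad\text{whenever }b\in\Z\text{ and }p^m\nmid b.
\end{equation}
Since $x=x_{12}(b)$ preserves each $\cA_i$, it is enough to show that $\langle x\xi,\eta\rangle=0$ for $\xi,\eta\in\cA_i\cap\cB_{i-m}$. Put $y=x_{23}(p^{i-m})$ and $z=x_{13}(bp^{i-m})$. These commute, and $xyx^{-1}=zy$ by \eqref{e:comm}. Thus $zy$ fixes $x\xi$, while $y$ fixes $\eta$. For every integer $t$ it follows that
\[
\langle x\xi,\eta\rangle=\langle(zy)^tx\xi,y^t\eta\rangle=\langle z^tx\xi,\eta\rangle.
\]
Hence $\langle x\xi,\eta\rangle=\langle\zeta,\eta\rangle$, where $\zeta\in\cA_i$ is the mean of $z^tx\xi$ over $0\le t<p^m$. As $z^{p^m}=x_{13}(p^i)^b$ acts trivially on $\cA_i$, the vector $\zeta$ is fixed by $z$. It is also fixed by $x_{13}(p^i)$. Because $p^m\nmid b$, the group generated by these two elements contains $x_{13}(p^{i-1})$. So $\zeta\in\cA_i\cap\Fix x_{13}(p^{i-1})=\{0\}$, which proves \eqref{e:orth}.

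By \eqref{e:orth}, the $p^m$ spaces $x_{12}(b)\cV_m$ with $0\le b<p^m$ are pairwise orthogonal. A vector $F\in L^2_0(X)$ is fixed by $x_{12}(b)$, so its projection to $x_{12}(b)\cV_m$ is $x_{12}(b)F_m$. Bessel's inequality now gives $p^m\|F_m\|^2\le\|F\|^2$. For $m\le-1$, repeat the argument with the matrix indices $1$ and $2$ exchanged; this exchanges $\cA_i$ with $\cB_i$, and $m$ with $-m$. The case $m=0$ is trivial.
\end{proof}

\begin{lemma}\label{lem:hecke}
The operator $T_q$ maps $L^2_0(X)$ to itself, with norm at most $\tau(q)^2q^{-1/2}$.
\end{lemma}

\begin{proof}
Let $q_1,q_2$ be coprime. Lattices $M\supset L$ with cyclic quotient of order $q_1q_2$ correspond bijectively to chains $L\subset M_1\subset M$ with cyclic quotients of orders $q_1$ and $q_2$. Hence $T_{q_1q_2}=T_{q_1}T_{q_2}$, and we may assume that $q=p^\nu$ with $\nu\ge1$.

By the elementary divisor theorem, each $M\supset\Z^d$ with cyclic quotient of order $q$ satisfies $q^{1/d}M=\Z^da^{-\nu}\gamma_M$ for some $\gamma_M\in\Lambda$. So $T_qF(g)$ is the mean of $F(a^{-\nu}\gamma_Mg)$ over these $M$. In other words, for $F\in L^2_0(X)$, the function $T_qF$ on $X$ is the mean of the vectors $\gamma_M^{-1}a^\nu F\in\cV$. In particular it lies in $L^2_0(X)$. Any $F'\in L^2_0(X)$ is fixed by the $\gamma_M$, so Lemma~\ref{lem:grading} gives
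\[
|\langle T_qF,F'\rangle|=|\langle a^\nu F,F'\rangle|
\le\sum_{m\in\Z}\|F_m\|\,\|F'_{m+\nu}\|
\le\|F\|\,\|F'\|\sum_{m\in\Z}p^{-(|m|+|m+\nu|)/2}.
\]
The last sum equals $\bigl(\nu+1+\frac2{p-1}\bigr)p^{-\nu/2}$, which is at most $(\nu+1)^2p^{-\nu/2}$.
\end{proof}

The step from an $L^2$ bound to a pointwise bound is standard; compare \cite[Proposition 8.2]{CU}.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
After subtracting a constant we may assume that $F$ has mean zero. Each cyclic subgroup of order $q$ in $\T^d$ is generated by $\vr/q$ for exactly $\varphi(q)$ elements $\vr\in\cR_q$, where $\varphi$ is Euler's function. The average to be estimated is therefore $T_qF(\Z^d)$.

The operator $T_q$ commutes with right translations, and hence with every monomial $\mathcal D$ in our basis of $\mathfrak{sl}_d(\R)$. Each $\mathcal DF$ with $\deg\mathcal D\le d^2$ is bounded, and has mean zero by the invariance of $\mu$. Since $d^2>\frac12\dim X$, we may apply Sobolev's inequality in a fixed coordinate ball about $\Z^d\in X$. Together with Lemma~\ref{lem:hecke}, it gives
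\[
|T_qF(\Z^d)|\ll\sum_{\deg\mathcal D\le d^2}\|T_q\mathcal DF\|_{L^2(X)}\le\tau(q)^2q^{-1/2}\|F\|_{\Cb^{d^2}}.\qedhere
\]
\end{proof}

\subsection{The error term}\label{ss:error}

\begin{proof}[Proof of Proposition~\ref{prop:error}]
Multiplication by $u\in(\Z/q\Z)^\times$ permutes $\cR_q$. Replace $\vr$ by $u\vr$ in the definition of $\cE$ and average over $u$. By Lemma~\ref{lem:points} and \eqref{e:expansion},
\[
\cE=\frac1{\#\cR_q}\sum_{\vr\in\cR_q}\ \sum_{\substack{(\vv,\vn)\in L_{\vr}\times\Z^d\\(\vv,\vn)\ne(\vo,\vo)}}
\widehat f(L_{\vr};\vv,\vn)\,\frac{S(j_{\vr}(\vv),\vn\cdot\vr;q)}{\varphi(q)}.
\]
We insert \eqref{e:weil} and \eqref{e:decay}, together with the elementary bounds
\[
\frac q{\varphi(q)}=\prod_{p\mid q}\frac p{p-1}\le\tau(q),\qquad
\#\cR_q\ge q^d\Bigl(1-\sum_{p\mid q}p^{-d}\Bigr)\ge\frac{q^d}2.
\]
When $\vv=\vo$, the greatest common divisor in \eqref{e:weil} is $\gcd(\vn\cdot\vr,q)$. When $\vv\ne\vo$, we bound it by $\gcd(j_{\vr}(\vv),q)$, sum over $\vn$, and split $L_{\vr}$ into the cosets \eqref{e:Lr}. All terms are now non-negative, so we may let $\vr$ run over the whole of $(\Z/q\Z)^d$. The result is
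\[
|\cE|\ll\|f\|_{\Cb^{2d+2}}\,\tau(q)^2q^{-1/2}\,(\Sigma_0+\Sigma_1),
\]
where
\begin{align*}
\Sigma_0&=\sum_{\vo\ne\vn\in\Z^d}w(\vn)\cdot\frac1{q^d}\sum_{\vr\bmod q}\gcd(\vn\cdot\vr,q)^{1/2},\\
\Sigma_1&=\sum_{j\bmod q}\gcd(j,q)^{1/2}\cdot\frac1{q^d}\sum_{\vr\bmod q}\ \sum_{\vo\ne\vv\in q^{1/d}(\Z^d+j\vr/q)}w(\vv).
\end{align*}
It remains to show that both sums are $O(\tau(q))$.

For $\ell\mid q$, the homomorphism $\vr\mapsto\vn\cdot\vr\bmod\ell$ has an image of size $\ell/\gcd(\vn,\ell)$. If $\vn\ne\vo$, the proportion of $\vr$ with $\ell\mid\vn\cdot\vr$ is therefore $\gcd(\vn,\ell)/\ell\le(|\vn|/\ell)^{1/2}$. Hence
\[
\Sigma_0\le\sum_{\vn\ne\vo}w(\vn)\sum_{\ell\mid q}\ell^{1/2}\bigl(|\vn|/\ell\bigr)^{1/2}\ll\tau(q).
\]

In $\Sigma_1$, fix $j$ and put $q'=q/\gcd(j,q)$. As $\vr$ runs modulo $q$, the point $j\vr/q$ is uniformly distributed on $(\frac1{q'}\Z^d)/\Z^d$. By Lemma~\ref{lem:sum}, the average over $\vr$ is
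\[
\frac1{(q')^d}\sum_{\vo\ne\vv\in(q^{1/d}/q')\Z^d}w(\vv)\ll\frac1{(q')^d}\cdot\frac{(q')^d}q=\frac1q.
\]
Therefore
\[
\Sigma_1\ll\frac1q\sum_{j\bmod q}\gcd(j,q)^{1/2}\le\sum_{\ell\mid q}\ell^{-1/2}\le\tau(q).\qedhere
\]
\end{proof}

{\footnotesize
\begin{thebibliography}{EMSS16}

\bibitem[COU01]{COU} L.~Clozel, H.~Oh and E.~Ullmo, \emph{Hecke operators and equidistribution of Hecke points}, Invent. Math. \textbf{144} (2001), 327--351.

\bibitem[CU04]{CU} L.~Clozel and E.~Ullmo, \emph{\'Equidistribution des points de Hecke}, Contributions to automorphic forms, geometry, and number theory, Johns Hopkins Univ. Press, 2004, 193--254.

\bibitem[EMSS16]{EMSS} M.~Einsiedler, S.~Mozes, N.~Shah and U.~Shapira, \emph{Equidistribution of primitive rational points on expanding horospheres}, Compos. Math. \textbf{152} (2016), 667--692.

\bibitem[EHL23]{EHL} D.~El-Baz, B.~Huang and M.~Lee, \emph{Effective joint equidistribution of primitive rational points on expanding horospheres}, J. Eur. Math. Soc. \textbf{25} (2023), 2295--2317; arXiv:1811.04019.

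\bibitem[ELS22]{ELS} D.~El-Baz, M.~Lee and A.~Str\"ombergsson, \emph{Effective equidistribution of primitive rational points on expanding horospheres}, arXiv:2212.07408; accepted in Amer. J. Math.

\bibitem[HT92]{HT} R.~Howe and E.-C.~Tan, \emph{Non-abelian harmonic analysis}, Universitext, Springer, 1992.

\bibitem[IK04]{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem[LM18]{LM} M.~Lee and J.~Marklof, \emph{Effective equidistribution of rational points on expanding horospheres}, Int. Math. Res. Not. (2018), doi:10.1093/imrn/rnx081.

\bibitem[Li15]{Li} H.~Li, \emph{Effective limit distribution of the Frobenius numbers}, Compos. Math. \textbf{151} (2015), 898--916.

\bibitem[Mar10]{Mar} J.~Marklof, \emph{The asymptotic distribution of Frobenius numbers}, Invent. Math. \textbf{181} (2010), 179--207.

\bibitem[MS13]{MS} J.~Marklof and A.~Str\"ombergsson, \emph{Diameters of random circulant graphs}, Combinatorica \textbf{33} (2013), 429--466.

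\bibitem[Oh02]{Oh} H.~Oh, \emph{Uniform pointwise bounds for matrix coefficients of unitary representations and applications to Kazhdan constants}, Duke Math. J. \textbf{113} (2002), 133--192.

\bibitem[Rog47]{Rog} C.~A.~Rogers, \emph{Existence theorems in the geometry of numbers}, Ann. of Math. (2) \textbf{48} (1947), 994--1002.

\bibitem[Str15]{Str} A.~Str\"ombergsson, \emph{An effective Ratner equidistribution result for $\SL(2,\R)\ltimes\R^2$}, Duke Math. J. \textbf{164} (2015), 843--902.

\end{thebibliography}
}

\end{document}
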